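# Periodic sources in the boundary of a basin of attraction: a proof of density by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give an elementary proof of the theorem of Przytycki and Zdunik that periodic points are dense in the boundary of every immediate attracting or parabolic basin of a rational map. The points obtained are sources, accessible along invariant curves of finite length. One argument covers all basins, whatever their connectivity. It rests on an area inequality and a count of finite words, and uses no ergodic theory.*

## Introduction

Throughout, $f$ is a rational map of degree at least 2 of the sphere $\overline{\mathbb C}$, with Julia set $J$. A point $p$ of period $\ell$ is called *attracting*, a *source*, or *parabolic* according as its multiplier $(f^\ell)'(p)$ has modulus less than 1, has modulus greater than 1, or is a root of unity. An *immediate basin* of an attracting or parabolic point $p$ is a periodic component $A$ of $\overline{\mathbb C}\setminus J$ on which $f^{n\ell}\to p$.

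Our aim is a short proof of the main result of [PZ], which answered a question of G. Levin.

**Theorem A** (Przytycki, Zdunik). *Let $A$ be an immediate basin of an attracting or parabolic periodic point of $f$. Then every open set meeting $\partial A$ contains a periodic source that belongs to $\partial A$.*

To obtain a periodic source it suffices to find a branch $F$ of $f^{-N}$ that contracts a small disc into itself. As observed in [PZ], this source lies in $\partial A$ if some curve in the disc joins a point $y$ to $F(y)$ without leaving $A$. The successive images of that curve then lead to the source, so we also recover the stronger statement of [PZ].

**Complement to Theorem A.** *The source $q$ can be chosen to be the endpoint of a curve $\Gamma\subset A$ of finite length which is invariant: for some $N\ge1$ we have $f^N(q)=q$, and $f^N$ maps a terminal part of $\Gamma$ onto $\Gamma$.*

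The difficulty is to find the branch and the curve together. In [PZ] this is done by Pesin theory and recurrence in the natural extension of an invariant measure. That requires a positive Lyapunov exponent. For a general basin, positivity comes from Ruelle's inequality and from the theorem that coding by a geometric tree preserves entropy ([P1], [P2], [PS]). The work is continued in [P3], where expanding repellers are constructed in $\partial A$. Jové's extensions [J1], [J2] to simply connected Fatou components of transcendental maps also rely on ergodic theory.

We replace this machinery by a count. Label the iterated preimages in $A$ of one point by words, as vertices $z_w$ of a tree. Fix a vertex $z_u$ in a small disc centred on $\partial A$, and let $v$ run over the words of a large given length. For most $v$ the path in the tree from $z_u$ to $z_{uvu}$ is short. For most $v$ the inverse branch taking $z_u$ to $z_{uvu}$ is defined on the whole disc and contracts. Hence some $v$ has both properties.

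Several ingredients are borrowed. The trees, and the use of area to estimate their edges, come from [P1], [P2] and [PZ]. Lemma 2 is a version of formula (9) of [PZ], with a different proof, and the final construction of $\Gamma$ is that of [PZ]. Counting the inverse branches lost to critical values is the method of Lyubich [L] and of Freire, Lopes and Mañé [FLM] for the measure of maximal entropy. What is added here is to run that count only over preimages lying in $A$, and to combine it with the length estimate by means of the words $uvu$.

No result of these papers is assumed. The abstract tree theorems through which [PZ] reaches Theorem A (Theorems B and C there) are neither needed nor reproved.

Section 1 contains two lemmas on preimages in $A$. In Section 2 we build the tree and prove Theorem A with its Complement.

## Section 1. Preimages inside the basin

Passing to an iterate, we assume that $f(A)=A$ and $f(p)=p$, and that $f'(p)=1$ if $p$ is parabolic. We use the following classical facts (see [M], §§4, 8, 10).

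* The set $J$ is completely invariant, contains $\partial A$ and all sources, and has no isolated points.
* The iterates $f^n$ tend to $p$ locally uniformly on $A$.
* The map $g:=f|_A:A\to A$ is proper and has a critical point, so its degree $d$ is at least 2.

The set $\partial A$ has no isolated points either. Indeed, such a point would have a punctured neighbourhood in $A$, and so would be isolated in $J$.

Choose the coordinate so that $\infty\in A\setminus\{p\}$, and fix $R$ with
$$Q:=\{|\zeta|\ge R\}\cup\{\infty\}\subset A .$$
Lengths, areas and discs $B(a,r)$ are Euclidean.

Let $P$ consist of $p$, $\infty$, the critical points of $g$, and all their forward images. Since the finitely many orbits involved converge to $p$, the set $P$ is countable and compact. Therefore $A^*:=A\setminus P$ is a connected open subset of $\mathbb C$. We have $g^{-1}(A^*)\subset A^*$, and $g^n$ is an unbranched covering of degree $d^n$ over $A^*$.

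A *branch* of $f^{-n}$ on a disc is a holomorphic map $F$ from the disc to $\overline{\mathbb C}$ with $f^n\circ F=\mathrm{id}$. Branches are injective, and *distinct branches of $f^{-n}$ on the same disc have disjoint images*. Indeed, $F_1(\zeta_1)=F_2(\zeta_2)$ forces $\zeta_1=\zeta_2$. As $f^n$ is injective near the common value, $F_1=F_2$ near $\zeta_1$, and hence everywhere.

Consequently, any family of distinct branches $F$ of $f^{-n}$ on $B(a,2r)$, with values in a set $E\subset\mathbb C$, satisfies
$$\sum_F\ \sup_{B(a,r)}|F'|^2\ \le\ \frac{\operatorname{Area}E}{\pi r^2}. \tag{1}$$
This is because, for $\zeta\in B(a,r)$, the mean value inequality gives
$$\pi r^2|F'(\zeta)|^2\le\iint_{B(\zeta,r)}|F'|^2\le\operatorname{Area}F(B(a,2r)).$$

**Lemma 1.** *If $\overline{B(a,2r)}\subset A^*$, then the $d^n$ branches $G$ of $g^{-n}$ on $B(a,2r)$ satisfy*
$$\sum_G\ \sup_{B(a,r)}|G'|^2\to0\qquad\text{as } n\to\infty .$$

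**Proof.** Given $\varepsilon>0$, take a compact set $L$ with $Q\subset L\subset A$ and $\operatorname{Area}(A\setminus L)<\varepsilon$. For large $n$ the set $f^n(L)$ is close to $p$, so it misses $B(a,2r)$. Then (1) applies with $E=A\setminus L$. ∎

**Lemma 2.** *For every $x\in\partial A$ and $\rho>0$ there is $z\in A^*$ such that $g^{-n}(z)$ meets $B(x,\rho)$ for infinitely many $n$.*

**Proof.** Every sufficiently small open disc $\Delta$ centred at $p$ has the following property:
$$\text{no point of } J\setminus\{p\} \text{ has its whole forward orbit in } \overline\Delta. \tag{2}$$
For attracting $p$ this is clear, since $\overline\Delta\subset A$. For parabolic $p$, put $p=0$, write $f(\zeta)=\zeta+a\zeta^{\nu+1}+\cdots$ with $a\ne0$, and let $\varphi(\zeta)=-1/(\nu a\zeta^\nu)$. Then $\varphi\circ f=\varphi+1+O(|\zeta|)$. So on $\overline\Delta\setminus\{0\}$ we have $f\neq0$ and $\operatorname{Re}\varphi\circ f\ge\operatorname{Re}\varphi+\frac12$. For large $M$ the open set $\{\operatorname{Re}\varphi>M\}$ lies in $\Delta$ and is mapped into itself, so it misses $J$ by Montel's theorem. Every orbit staying in $\overline\Delta\setminus\{0\}$ enters this set, which proves (2).

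Fix such a disc $\Delta$ with $\partial\Delta\cap P=\emptyset$. By (2), the compact set
$$K=\{\zeta\in\overline A\cap\partial\Delta:\ f^j(\zeta)\in\overline\Delta\ \text{ for all } j\ge0\}$$
is contained in $A^*$. The sets
$$E_n=\{\zeta\in A:\ f^j(\zeta)\in\Delta\ \text{ for all } j\ge n\}$$
are open and increase to $A$, by the locally uniform convergence $f^j\to p$.

For large $n$ the connected set $B(x,\rho/2)\setminus f^{-n}(p)$ meets $E_n$. It also contains points of $\partial A$, so it contains a point $\xi\in\partial E_n$. The orbit of $f^n(\xi)\neq p$ stays in $\overline\Delta$. Thus $\xi\notin J$ by (2), and so $\xi\in A$. Since $\xi\notin E_n$, we have $f^j(\xi)\in\partial\Delta$ for some $j\ge n$, and then $f^j(\xi)\in K$.

We obtain points $\xi_i\in A\cap B(x,\rho/2)$ and times $n_i\to\infty$ with $f^{n_i}(\xi_i)\in K$. We may assume that $f^{n_i}(\xi_i)\to z\in K$. For large $i$, let $G_i$ be the branch of $g^{-n_i}$, on a fixed small disc about $z$, that sends $f^{n_i}(\xi_i)$ to $\xi_i$. By Lemma 1, $|G_i(z)-\xi_i|\to0$. Hence $G_i(z)\in B(x,\rho)$ for large $i$. ∎

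## Section 2. The coding tree and the proof of Theorem A

Given $z\in A^*$, join it to its $d$ preimages $z^1,\dots,z^d$ under $g$ by polygonal curves $\gamma^1,\dots,\gamma^d$ in $A^*$. We consider finite words $w$ in the letters $1,\dots,d$, and write $|w|$ for the length of $w$.

Put $z_\emptyset=z$. Once $z_w\in g^{-|w|}(z)$ is defined, let $\gamma_{wj}$ be the lift of $\gamma^j$ under $g^{|w|}$ that starts at $z_w$, and let $z_{wj}$ be its other end. The vertices $z_w$ and edges $\gamma_w$ form the *geometric coding tree* with root $z$. All of it lies in $A^*$. Set
$$\varepsilon_n=\sup_{l>n}\Big(\sum_{|w|=l}(\operatorname{length}\gamma_w)^2\Big)^{1/2}.$$

**Lemma 3.**

(a) *$f(z_{iw})=z_w$ for every letter $i$ and word $w$.*

(b) *The map $w\mapsto z_w$ is a bijection from the words of length $n$ onto $g^{-n}(z)$.*

(c) *$\varepsilon_n\to0$ as $n\to\infty$.*

**Proof.** Parts (a) and (b) follow by induction from the uniqueness of lifts. If $f(z_{iw})=z_w$, then $f\circ\gamma_{iwj}=\gamma_{wj}$, so $f(z_{iwj})=z_{wj}$. If $z_{wj}=z_{w'j'}$ with $|w|=|w'|$, then applying $g^{|w|}$ gives $j=j'$. Two lifts of $\gamma^j$ with a common end coincide, so $z_w=z_{w'}$. Thus the map in (b) is injective, and both sets have $d^n$ elements.

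For (c), cut $\gamma^j$ into segments $\sigma_1,\dots,\sigma_t$, each contained in a disc $B(a,r)$ as in Lemma 1. The curves $\gamma_{wj}$ with $|w|=n$ are distinct lifts of $\gamma^j$, so over each $\sigma_i$ they are given by distinct branches $G$ of $g^{-n}$. By the Cauchy–Schwarz inequality and Lemma 1,
$$\sum_{|w|=n}(\operatorname{length}\gamma_{wj})^2\le t\sum_{i=1}^t(\operatorname{length}\sigma_i)^2\sum_G\sup_{\sigma_i}|G'|^2\longrightarrow0 .$$
Summing over $j$ gives (c). ∎

**Proof of Theorem A and of the Complement.** Let $W$ be an open set meeting $\partial A$. Let $V$ be the set of all critical values of $f$ in $\overline{\mathbb C}$, let $c$ be their number, and fix $k$ with
$$c\sum_{j\ge k}d^{-j}\le\frac14 .$$
As $W\cap\partial A$ is infinite, there is a disc $B=B(x,2r)\subset W$, with $x\in\partial A$, whose closure misses the finite set
$$\{p\}\cup V\cup f(V)\cup\dots\cup f^{k-1}(V).$$

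Take $z$ from Lemma 2 with $\rho=r/4$, and build a tree with root $z$. By Lemmas 2 and 3 there is a word $u$, of some length $n$, such that
$$y:=z_u\in B(x,r/4)\qquad\text{and}\qquad\varepsilon_n<r/50 .$$

From now on $u$ and $n$ are fixed. Let $m$ be large, put $N=n+m$, and let $v$ range over the $d^m$ words of length $m$. By Lemma 3(a), $f^N(z_{uvu})=y$. We discard words $v$ for three reasons.

*Step 1. Long paths.* Let $\delta_v\subset A$ be the path in the tree from $z_u$ to $z_{uvu}$. It has $m+n$ edges. For $1\le j\le m$, its $j$-th edge is $\gamma_{us}$, where $s$ consists of the first $j$ letters of $v$. By Cauchy–Schwarz, the length of this edge, averaged over $v$, is
$$d^{-j}\sum_{|s|=j}\operatorname{length}\gamma_{us}\le d^{-j/2}\varepsilon_n .$$
Each of the last $n$ edges has length at most $\varepsilon_N$. Since $\sum_{j\ge1}d^{-j/2}<3$, the average length of $\delta_v$ is at most $3\varepsilon_n+n\varepsilon_N$. For large $m$ this is less than $r/16$. So, after discarding at most $d^m/4$ words, we have $\operatorname{length}\delta_v<r/4$, and therefore
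$$\delta_v\subset A\cap B(x,r/2). \tag{3}$$

*Step 2. Missing branches.* Call a word $w$ *regular* if there is a branch $F_w$ of $f^{-|w|}$ on $B$ with $F_w(y)=z_{wu}$. Call a regular word *critical* if $F_w(B)$ meets $V$.

By Lemma 3(b), different regular words of the same length give different branches, whose images are disjoint. Hence *there are at most $c$ critical words of each length*. There are none of length $j<k$, because $B$ misses $f^j(V)$.

The empty word is regular. If $w$ is regular and not critical, then $iw$ is regular for every letter $i$. Indeed, $f$ is a covering over $\overline{\mathbb C}\setminus V$ and $f(z_{iwu})=z_{wu}$, so $F_w$ has a lift under $f$ that sends $y$ to $z_{iwu}$. It follows that *every word which is not regular ends with a critical word*.

A given word of length $j\le m$ is the ending of exactly $d^{m-j}$ of the words $uv$. A given word of length $j$ with $m<j\le N$ is the ending of at most one of them. So the number of $v$ for which $uv$ is not regular is at most
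$$c\sum_{j=k}^{m}d^{m-j}+cn\ \le\ \frac{d^m}{4}+cn .$$
We discard these words.

*Step 3. Branches that do not contract.* For large $m$ the set $f^N(Q)$ is close to $p$ and misses $B$. Then all the branches $F_{uv}$ take values in $B(0,R)$. By (1), after discarding at most $16R^2/r^2$ further words, we have
$$|F_{uv}'|\le\tfrac14\quad\text{on }\overline{B(x,r)}. \tag{4}$$

*Conclusion.* Altogether we have discarded at most
$$\frac{d^m}{2}+cn+\frac{16R^2}{r^2}$$
of the $d^m$ words. The last two terms do not depend on $m$, so for large $m$ some word $v$ remains. Write $F=F_{uv}$ and $\delta=\delta_v$. The curve $\delta$ joins $y$ to $F(y)$.

By (3) and (4), every $\zeta\in\overline{B(x,r)}$ satisfies
$$|F(\zeta)-x|\le\tfrac14|\zeta-y|+|F(y)-x|<r .$$
Thus $F$ is a contraction of $\overline{B(x,r)}$ into itself. Its fixed point $q\in W$ satisfies $f^N(q)=q$ and $|(f^N)'(q)|\ge4$. So $q$ is a periodic source, and $q\in J$.

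The curves $\delta,F(\delta),F^2(\delta),\dots$ fit end to end. They form a curve $\Gamma$ which converges to $q$ and has length at most $\frac43\operatorname{length}\delta$. Since $f^{jN}(F^j(\delta))=\delta\subset A$, the curve $\Gamma$ misses $J$. It is connected and starts in $A$, so $\Gamma\subset A$. Hence $q\in\overline A\cap J=\partial A$. Finally, $f^N$ maps the terminal part $F(\Gamma)$ of $\Gamma$ onto $\Gamma$. This proves Theorem A and the Complement. ∎

**Remark 4.** The proof also counts the sources. For every large $m$ at least $d^m/3$ words $v$ remain. They give different points $q$, because the sets $F_{uv}(B)$ are disjoint. So, with $f$ normalized as in Section 1, for every open $W$ meeting $\partial A$ there is $\kappa>0$ such that, for all large $N$, the set $W\cap\partial A$ contains at least $\kappa d^N$ repelling fixed points of $f^N$. Each of them is accessible as in the Complement.
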